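\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}[1]{\|#1\|_{\mathrm{tr}}}
\newcommand{\hs}[1]{\|#1\|_{*}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}

\title{Optimal rates and the Coulomb potential in the Hartree limit\\ of strongly interacting dense fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ fermions with momenta of order $N^{1/3}$ and a pair interaction without a small coupling constant, over times of order $N^{-2/3}$. Hoang, Mitrouskas and Pickl derived the Hartree equations in this regime for $C^2$ potentials and multiplication observables, with rate $N^{-1/24}$. For these potentials we prove convergence in trace norm with the optimal rate $N^{-1/3}$, with no assumption on the orbitals. We also derive the Hartree equations for the repulsive Coulomb potential whenever the kinetic energy is $O(N^{5/3})$. For Slater determinants with bounded momentum moments of all orders the Coulomb rate is $N^{-1/3+o(1)}$, and this exponent is optimal. For both types of potential the approximation holds if $o(N^{1/3})$ particles are initially excited, and it can fail for $O(N^{1/3})$.
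\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

A gas of $N$ fermions in a volume of order one has kinetic energy of order at least $N^{5/3}$. For the Hamiltonian
\[
H=\sum_{i=1}^N(-\Delta_i)+\sum_{i<j}v(x_i-x_j)\qquad\text{on }L^2_a(\mathbb R^{3N}),
\]
the interaction energy is of order $N^2$ and dominates. Ground state energies of such dense, strongly interacting gases were studied by Fournais, Ruba and Solovej \cite{FRS}, and the dynamics by Hoang, Mitrouskas and Pickl \cite{HMP}.

Forces of order $N$ change momenta of order $N^{1/3}$ within a time $N^{-2/3}$. We therefore set
\[
\hbar=N^{-1/3},\qquad P=-i\hbar\nabla,\qquad \cH=N^{-2/3}H=\sum_iP_i^2+\hbar^2\sum_{i<j}v(x_i-x_j).
\]
We compare $\Phi_t=e^{-it\cH}\Phi_0$, where $\|\Phi_0\|=1$, with the orthonormal solutions of the Hartree equations
\begin{equation}\label{hartree}
i\partial_t\varphi_j^t=h_t\varphi_j^t,\qquad h_t=P^2+\hbar^{-1}V_t,\qquad V_t=v*\rho_t,\qquad \rho_t=\frac1N\sum_{j=1}^N|\varphi_j^t|^2 .
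\end{equation}
These are the rescaled equations of \cite{HMP}, with the density normalized to one. Here $\hbar$ is just the interparticle distance, and no semiclassical structure is assumed.

The main theorem of \cite{HMP} concerns radial $v\in C^2$; its proof uses that $v$ and these derivatives are bounded. It shows that \eqref{hartree} predicts the expectations of bounded multiplication operators with an error of at best $N^{-1/24}$ and a doubly exponential constant in time. Hoang's thesis \cite{Hoang} treats $v=|x|^{-s}$ for $0<s<2/3$. These works leave open the Coulomb potential, general observables, the true rate, and the admissible size of the initial error. We address all four questions.

\subsection{Main results}

Let $p_t$ be the projection onto the span of the $\varphi_j^t$, and put $q_t=1-p_t$ and $\omega_t=p_t/N$. Let $\gamma_t$ be the one-particle density matrix of $\Phi_t$, so that $\Tr\gamma_t=1$ and $0\le\gamma_t\le1/N$. The fraction of excited particles and the trace distance are
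\[
\alpha(t)=\Tr\gamma_tq_t,\qquad \tau(t)=\tn{\gamma_t-\omega_t}.
\]
The operators $q\gamma q$ and $p(\omega-\gamma)p$ are nonnegative with trace $\alpha$, and $\tn{q\gamma p}\le\sqrt\alpha$. Hence
\begin{equation}\label{alphatau}
2\alpha\le\tau\le2\alpha+2\tn{q\gamma p}\le4\sqrt\alpha .
\end{equation}

\begin{ass}\label{assv}
The potential $v$ is real, even and bounded, and $\nabla v$ is bounded and uniformly H\"older continuous.
\end{ass}

\begin{thm}\label{thmreg}
Let $v$ satisfy Assumption~\ref{assv}. There is a constant $C$, depending only on $v$, such that the following holds for all $N\ge2$, all orthonormal $\varphi_j^0\in L^2(\mathbb R^3)$, all $\Phi_0$ and all $t\ge0$.
\begin{enumerate}
\item[(a)] $\tau(t)\le Ce^{Ct}\big(N^{-1/3}+N^{1/3}\sqrt{\alpha(0)}\big)$.
\item[(b)] If moreover $v(x)=\int e^{il\cdot x}\hat v(dl)$ with $\int(1+|l|^2)|\hat v|(dl)<\infty$, then
\[
\tau(t)\le C\big((1+t)^2N^{-1/3}+(1+t)N^{1/3}\sqrt{\alpha(0)}\big).
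\]
\end{enumerate}
\end{thm}

For the Coulomb potential we need a bound on the momenta.

\begin{ass}[of order $k\ge2$]\label{assk}
$\Tr|P|^k\omega_0+\Tr P^2\gamma_0$ is bounded uniformly in $N$.
\end{ass}

For $k=2$ this says that both kinetic energies are $O(N^{5/3})$. The hypotheses of \cite{HMP} imply the case $k=4$. For $H^1$ orbitals and the Coulomb potential, \eqref{hartree} has a unique global $H^1$ solution, which conserves the energy \cite{CG}.

\begin{thm}\label{thmcoul}
Let $v(x)=|x|^{-1}$ and $T>0$. The following bounds hold for $0\le t\le T$, with $C$ independent of $N\ge2$.
\begin{enumerate}
\item[(a)] Under Assumption~\ref{assk} with $k=2$,
\[
\alpha(t)\le C\big(N^{-1/6}+N^{2/3}\alpha(0)\big)^{2/5}.
\]
\item[(b)] Under Assumption~\ref{assk} with $k\ge3$,
\[
\alpha(t)\le C\big(N^{-1/3}(\log N)^2+N^{2/3}\alpha(0)\big)^{k/(k+3)}.
\]
\item[(c)] If Assumption~\ref{assk} holds for every $k$ and $\Phi_0=\varphi_1^0\wedge\dots\wedge\varphi_N^0$, then $\tau(t)\le C_\delta N^{-1/3+\delta}$ for every $\delta>0$.
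\end{enumerate}
\end{thm}

\begin{thm}\label{thmlow}
There is a radial $v_0\in C_c^\infty(\mathbb R^3)$ such that, both for $v=v_0$ and for $v=|x|^{-1}$, the following holds for some $c>0$ and all large $N$. All data below satisfy Assumption~\ref{assk} for every $k$.
\begin{enumerate}
\item[(a)] There are data with $\Phi_0=\varphi_1^0\wedge\dots\wedge\varphi_N^0$ and $\alpha(1)\ge cN^{-1/3}$. For $v=v_0$ they satisfy $\alpha(t)\ge c\min\{1,t^2N^{-1/3}\}$ for all $1\le t\le N^{1/4}$.
\item[(b)] There are data with $\alpha(0)\le N^{-2/3}$ and $\alpha(1)\ge c$.
\end{enumerate}
\end{thm}

\noindent\textit{Remarks.}
\begin{enumerate}
\item In \cite{HMP} it is assumed that $\alpha(0)=O(N^{-\delta_1})$ with $\delta_1>5/6$, together with $H^2$ bounds on the orbitals and closeness of the two kinetic energies. Theorem~\ref{thmreg} needs only $\delta_1>2/3$ and covers all bounded observables. Its error $N^{-1/3}+N^{1/3-\delta_1/2}$ is smaller than that of \cite{HMP} for every $\delta_1>5/6$.
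\item By \eqref{alphatau}, Theorem~\ref{thmcoul} gives trace norm convergence whenever $\alpha(0)=o(N^{-2/3})$. For Slater determinants with $k=4$ the rate is $N^{-2/21}(\log N)^{4/7}$.
\item By Theorem~\ref{thmlow}, the exponent $1/3$ and the condition $\alpha(0)=o(N^{-2/3})$ are sharp for the trace norm. So are the factor $t^2$ and the resulting time range $t=o(N^{1/6})$ in Theorem~\ref{thmreg}(b).
\item We do not determine the best Coulomb exponent for a fixed finite $k$, and we do not expect the exponents in Theorem~\ref{thmcoul}(a),(b) to be optimal. We do not treat the attractive Coulomb potential or other powers $|x|^{-s}$. Our lower bounds do not concern multiplication observables.
\end{enumerate}

\subsection{Comparison with other regimes}

After the substitution $x=\hbar y$, our Coulomb system has density of order one and coupling constant $N^{-1/3}$. The results of \cite{BBPPT,Petrat} for density of order one concern the coupling $N^{-2/3}$. There the mean forces vanish as $N\to\infty$, whereas here they are of order one. The semiclassical regime \cite{BPS,PRSS} also has the weaker coupling, but longer times, and it relies on commutator bounds for $p_t$. We use no such bounds.

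\section{Preparations}

\subsection{Counting functional}

We write $\av{O}=\av{\Phi_t,O\Phi_t}$ and often drop the time argument. For a one-particle operator $A$, let $A_i$ denote its action on particle $i$, and put
\[
\mu(A)=\frac1N\sum_iA_i,\qquad \nu(A)=\mu(A)-\Tr A\omega,\qquad \hs A=N^{-1/2}\|A\|_{\rm HS}.
\]
The same formulas, with the same factor $1/N$, are used on spaces with fewer than $N$ particles. We also write $\mu$ for the empirical measure. The Pauli principle gives $\|A_1\Phi\|\le\hs A$.

The counting functional of \cite{PP} is $\alpha=\av{\hat\alpha}$, where $\hat\alpha=1-\mu(p)$. We set
\[
\bar\alpha=\alpha+1/N,\qquad \epsilon=\hbar^{-2}\bar\alpha(0)=N^{-1/3}+N^{2/3}\alpha(0).
\]

The deviation of the potential felt by particle $1$ from the mean field is
\[
u_1=\hbar^2\sum_{j\ge2}v(x_1-x_j)-\hbar^{-1}V(x_1).
\]
For a family $B_s$ of one-particle operators, we call $\cX=\partial_sB+i[h,B]$ its \emph{defect}. Then
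\begin{equation}\label{ehr}
\frac d{ds}\av{B_1}=\av{\cX_1}+\av{i[u_1,B_1]},\qquad \frac d{ds}\Tr B\omega=\Tr\cX\omega .
\end{equation}
Operators transported by the Hartree flow, such as $p_s$, have zero defect.

\subsection{Strategy of the proof}

Although $u_1$ can be as large as $\hbar^{-1}$, its typical size in a Slater determinant is at most of order $\hbar^{-1}N^{-1/2}=\hbar^{1/2}$. If this persists, \eqref{ehr} gives $\alpha=O(\hbar)$. We therefore estimate the potential fluctuation directly, and avoid the many-body gauge transformation and auxiliary dynamics of \cite{HMP}. The fluctuation changes slowly because particles move only a distance $\hbar$ in unit time.

For bounded potentials we express this through Duhamel's formula (Section~\ref{secreg}). The proof of Theorem~\ref{thmreg}(b) adapts the quantum empirical measure method of Golse and Paul \cite{GP1}.

For the Coulomb potential (Section~\ref{seccoul}) we use the decomposition of Fefferman and de la Llave \cite{FdlL}, as in \cite{PRSS}. We also use the modulated energy and stress tensor method of Serfaty \cite{Serfaty}; see \cite{GP2} for a quantum version. The main step is an approximate conservation law for the local density, whose error is small only in $L^1$. We convert it into a bound on the distribution of the density fluctuation through its characteristic function. The Pauli principle then shows that an $L^1$ bound suffices. Our momentum cutoff is conjugated by a one-particle phase, an idea taken from \cite{HMP,Petrat}.

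Section~\ref{seclow} proves the lower bounds, and Section~\ref{sectool} collects general estimates.

\section{Bounded potentials}\label{secreg}

Let $u(x)=\hbar^{-1}\nu(v(x-\cdot))$, and set
\[
b(t)=\sup_x\|u(x)\Phi_t\|,\qquad m(t)=\sup_x|\av{u(x)}|.
\]

\begin{prop}\label{propred}
For bounded $v$,
\[
\sqrt{\alpha(t)}\le\sqrt{\alpha(0)}+\int_0^t(b+C\hbar^2)\,ds,\qquad
\tau(t)\le2\alpha(t)+2\sqrt{\alpha(0)}+C\int_0^t(m+b\sqrt\alpha+\hbar^2)\,ds .
\]
\end{prop}

\begin{proof}
We use Lemma~\ref{lemfam} with $K(x)=\hbar^{-1}v(x-\cdot)$. By \eqref{ehr},
\[
|\alpha'|\le2\sqrt\alpha\,\|u_1p_1\Phi\|\le2\sqrt\alpha\,(b+C\hbar^2).
\]

For the second bound, let $A=qAp$ be transported by the Hartree flow, with $\|A\|\le1$. Omitting the index $1$, we have
\[
\av{[u,A]}=\av{puA}+\av{quA}-\av{Aup}-\av{Auq}.
\]
The last three terms are bounded by $\sqrt\alpha$ times $\|uA\Phi\|$, $\|up\Phi\|$ and $\|uA^*\Phi\|$, respectively. Each of these norms is at most $b+C\hbar^2$. The first term is at most $m+b\sqrt\alpha+C\hbar^2$, by Lemma~\ref{lemfam}(b). Integrate, take the supremum over $A$, and use \eqref{alphatau}.
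\end{proof}

\subsection{Fluctuations of the potential}

\begin{prop}\label{propb}
Under Assumption~\ref{assv},
\[
b(t)\le C\sqrt\epsilon+C\int_0^t(t-s)\sqrt{\bar\alpha(s)}\,ds,\qquad
m(t)\le C\hbar^{-1}\tau(0)+C\int_0^t(t-s)\big(\tau(s)+N^{-1}\big)ds .
\]
\end{prop}

\begin{proof}
Fix $x$ and $t$, and let
\[
B_s=e^{i(t-s)P^2}v(x-\cdot)\,e^{-i(t-s)P^2},\qquad K(y)=i\hbar^{-2}[v(\cdot-y),B_s].
\]
By Lemma~\ref{lemcomm} with $\theta=2\hbar^2(t-s)$, we have $\|K(y)\|\le C(t-s)$. The kinetic terms cancel in the derivative
\[
\frac d{ds}\,e^{is\cH}\nu(B_s)\Phi_s=\hbar\,e^{is\cH}Z\Phi_s,\qquad Z=\frac1N\sum_ju_j^K+\nu(\bar K).
\]
Here $\bar K(y)=\Tr K(y)\omega$ is a multiplication operator, and $u_j^K=N^{-1}\sum_{i\ne j}K(x_j)_i-\bar K(x_j)$.

For fixed $x_1$, apply Lemma~\ref{lemfluc} to the other $N-1$ variables. This gives
\[
\|u_1^KB_1\Phi\|\le C(t-s)\sqrt{\bar\alpha}\qquad\text{for }B\in\{1,p,q\}.
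\]
Hence $\|Z\Phi\|\le C(t-s)\sqrt{\bar\alpha}$. Since $\|\nu(B_0)\Phi_0\|\le C\hbar\sqrt\epsilon$, the first claim follows.

In $\av{u_1^K}$, insert $p_1+q_1$ on both sides. Each term containing $q_1$ is at most $C(t-s)\bar\alpha$. By Lemmas~\ref{lemfam}(b) and~\ref{lemfluc}, $|\av{p_1u_1^Kp_1}|\le C(t-s)(\tau+\bar\alpha)$. Also $|\av{\nu(\bar K)}|\le C(t-s)\tau$ and $|\av{\nu(B_0)}|\le C\tau(0)$. As $\alpha\le\tau$, the second claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thmreg}}

(a) Propositions~\ref{propred} and~\ref{propb} and Gr\"onwall's lemma give $b+\sqrt{\bar\alpha}\le Ce^{Ct}\sqrt\epsilon$. A second application, now to $\tau$ and $m$, gives $\tau\le Ce^{Ct}(\epsilon+\hbar^{-1}\sqrt{\alpha(0)})$. We may assume $\hbar^{-1}\sqrt{\alpha(0)}\le1$, and the claim follows.

(b) Since $\tau\le2$, we may assume $\hbar t^2\le1$ and $(1+t)\hbar^{-1}\sqrt{\alpha(0)}\le1$. Let $U(t,s)$ be the propagator of $h$, and let $e_l=e^{il\cdot x}$. For fixed $s$, the operators $x(t)=U(t,s)^*xU(t,s)$ satisfy
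\[
x(t)=x+2\hbar(t-s)P-2\hbar\int_s^t(t-r)\nabla V_r(x(r))\,dr .
\]
Let $X(t)=\|e_l^*x(t)e_l-x(t)\|$, summed over components. We have $\|[e_l,e^{il'\cdot x(r)}]\|\le|l'|X(r)$. Expanding $\nabla V_r$ in plane waves therefore gives
\[
X(t)\le C\hbar^2|l|(t-s)+C\hbar\int_s^t(t-r)X(r)\,dr,
\]
so $X(t)\le C\hbar^2|l|(t-s)$. Thus $A_s=U(t,s)^*e_{l'}U(t,s)$ satisfies $\|[e_l,A_s]\|\le C\hbar^2(t-s)|l||l'|$. It has zero defect, and
\begin{equation}\label{klim}
\frac d{ds}e^{is\cH}\nu(A_s)\Phi_s=\frac i\hbar e^{is\cH}\int\hat v(dl)\Big\{\mu([e_l,A_s])\nu(e_{-l})-\frac1N\mu([e_l,A_s]e_{-l})\Big\}\Phi_s .
\end{equation}

Put $b_1=\sup_l(1+|l|)^{-1}\|\nu(e_l)\Phi\|$ and $m_1=\sup_l(1+|l|)^{-1}|\av{\nu(e_l)}|$. Taking norms in \eqref{klim} gives
\[
b_1(t)\le C\hbar\sqrt\epsilon+C\hbar\int_0^t(t-s)(b_1+N^{-1})\,ds .
\]
Hence $b_1\le C\hbar\sqrt\epsilon$. It follows that $b\le C\sqrt\epsilon$ and $\sqrt{\bar\alpha}\le C(1+t)\sqrt\epsilon$.

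Next take expectations in \eqref{klim}, and write $\mu([e_l,A_s])=\Tr[e_l,A_s]\omega+\nu([e_l,A_s])$. By Lemma~\ref{lemfluc},
\[
m_1(t)\le\tau(0)+C\hbar\int_0^t(t-s)\big(m_1+b_1\sqrt{\bar\alpha}+N^{-1}\big)ds .
\]
Hence $m\le C\hbar^{-1}m_1\le C(\hbar^{-1}\tau(0)+(1+t)\epsilon)$. Proposition~\ref{propred} now gives
\[
\tau\le C(1+t)^2\epsilon+C(1+t)\hbar^{-1}\sqrt{\alpha(0)},
\]
which implies the claim. \qed

\section{The Coulomb potential}\label{seccoul}

In this section $v=|x|^{-1}$, all times lie in $[0,T]$, and $N$ is large. Constants may depend on $T$ and on the bounds in Assumption~\ref{assk}.

Fix a radial $\phi_*\in C_c^\infty(B_1)$ with $0\le\phi_*\le1$ and $\phi_*=1$ on $B_{1/2}$. Write $\phi=\phi_{R,z}=\phi_*((\cdot-z)/R)$. By scaling and rotation invariance,
\[
v(x-y)=c_0\int_0^\infty\frac{dR}{R^5}\int dz\,\phi_{R,z}(x)\phi_{R,z}(y).
\]
Let $v_<$ and $v_>$ be the contributions of $R<\hbar$ and $R\ge\hbar$. Then $0\le v_<\le v\one_{|x|\le2\hbar}$ and $v_>\le C/\hbar$. From now on $R\ge\hbar$. Set
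\[
w=w_{R,z}=(\hbar R)^{-1}\nu(\phi_{R,z}),\qquad w'=w-\hbar^2R^{-1}\phi_{R,z}(x_1).
\]
Note that $w'$ does not depend on $x_1$. With $u_1^<$ defined like $u_1$ but with $v_<$, we have
\begin{equation}\label{usplit}
u_1=u_1^<+c_0\int_\hbar^\infty\frac{dR}{R^4}\int dz\,\phi(x_1)\,w' .
\end{equation}

\subsection{Modulated energy}

We first reduce to the case
\begin{equation}\label{trunc}
\Phi_0=\one(\hat\alpha\le\hbar^2)\Phi_0 .
\end{equation}
We may assume $\hbar^{-2}\alpha(0)\le1/2$. Projecting and normalizing moves $\Phi_0$ by at most $(2\hbar^{-2}\alpha(0))^{1/2}$, and it changes $\sqrt{\alpha(t)}$ by no more than that. It does not increase $\alpha(0)$. The kinetic energy stays bounded, because $\mu(P^2)\le2\Tr P^2\omega+2\mu(qP^2q)$ and the last operator commutes with $\hat\alpha$.

We modulate around a fixed density $\bar\rho\ge0$, $\bar\rho\neq0$, which satisfies, for some $\Lambda\ge1$,
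\begin{equation}\label{ref}
\|\bar\rho\|_1+\|\bar\rho\|_{5/3}\le C,\qquad\|\bar\rho\|_2^4\le\Lambda,\qquad\|\rho_0-\bar\rho\|_{6/5}^2\le\hbar\Lambda .
\end{equation}
For $k\ge3$, \eqref{LT} allows $\bar\rho=\rho_0$ and $\Lambda=C$. For $k=2$ we take $\bar\rho=\rho_0\one(\rho_0\le\hbar^{-2/3})$. Then $\|\bar\rho\|_2^4\le C\hbar^{-4/9}$ and $\|\rho_0-\bar\rho\|_{6/5}^2\le C\hbar^{14/27}$, so we may take $\Lambda=C\hbar^{-13/27}$.

Put $\bar V=v*\bar\rho$, $\bar E=-\nabla\bar V$ and $F=(|\cdot|+\hbar)^{-2}*\bar\rho$. The Hardy--Littlewood--Sobolev (HLS) inequality and interpolation between $L^{15/4}$ and $L^6$ give
\begin{equation}\label{Ebounds}
\|\bar E\|_5^5+\|F\|_5^5+\|\bar E\|_6^4+\|\nabla\bar E\|_2^4\le C\Lambda .
\end{equation}

Let $\eta$ be a smooth radial probability density supported in $B_\hbar$, obtained by rescaling a fixed one. Define
\[
\cK=\mu(P^2),\qquad \cD=\frac1{N^2}\sum_{i\ne j}v(x_i-x_j)-2\mu(\bar V)+\int\bar V\bar\rho,\qquad E_\mu=\nabla v*\eta*(\mu-\bar\rho).
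\]

\begin{lem}\label{lemen}
We have $\av\cK+\hbar^{-1}\av{\|E_\mu\|_2^2}\le C\Lambda$ and $\Tr P^2\omega_t+\hbar^{-1}\|\nabla(V_t-\bar V)\|_2^2\le C\Lambda$.
\end{lem}

\begin{proof}
Let $\tilde v$ be $v_>$ or $\eta*\eta*v$. In both cases $0\le v-\tilde v\le v\one_{|x|\le2\hbar}$ and $\tilde v(0)\le C/\hbar$. Therefore
\begin{equation}\label{Dlow}
0\le\iint\tilde v(x-y)\,d(\mu-\bar\rho)^{\otimes2}\le\cD+C\hbar^2+2\mu\big((v\one_{|x|\le2\hbar})*\bar\rho\big).
\end{equation}
For the second choice of $\tilde v$, the double integral equals $\|E_\mu\|_2^2/4\pi$. By Young's inequality and \eqref{LT}, the last term has expectation at most $C\hbar^{7/5}\av\cK^{3/5}$.

The operator $\cK+\cD/2\hbar$ differs from $\cH/N-\hbar^{-1}\mu(\bar V)$ by a constant. Hence, by H\"older's inequality and \eqref{LT},
\begin{equation}\label{enid}
\frac d{dt}\Big\langle\cK+\frac\cD{2\hbar}\Big\rangle=\av{i[\hbar^{-1}\bar V,P^2]_1}=2\re\av{(\bar E\cdot P)_1}\le C\|\bar E\|_5\av\cK^{4/5}\le C(\av\cK+\Lambda).
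\end{equation}
By Gr\"onwall's lemma it remains to show that $\av\cD\le C\hbar\Lambda$ at time zero. We have
\[
\cD\le\frac1{N^2}\sum_{i\ne j}v_<(x_i-x_j)+\int\bar\rho\,(v_<*\bar\rho)+2c_0\int_\hbar^\infty\frac{dR}{R^5}\int dz\Big[\nu(\phi)^2+\Big(\int\phi\,(\rho_0-\bar\rho)\Big)^2\Big].
\]
The first two terms have expectation $O(\hbar)$, by $v_<\le2\hbar|x|^{-2}$, \eqref{hardy} and HLS. The last square contributes at most $C\|\rho_0-\bar\rho\|_{6/5}^2$. Lemma~\ref{lemfluc} gives
\begin{equation}\label{initphi}
\int dz\,\|\nu(\phi)\Phi_0\|^2\le CR^3\bar\alpha(0).
\end{equation}
Since $\bar\alpha(0)\le2\hbar^2$ by \eqref{trunc}, this term contributes $O(\hbar)$.

For the Hartree solution, \eqref{enid} holds with $\av\cK$ replaced by $\Tr P^2\omega_t$ and $\av\cD$ by $\|\nabla(V_t-\bar V)\|_2^2/4\pi$. The latter is initially at most $C\hbar\Lambda$, by HLS.
\end{proof}

\subsection{An approximate conservation law}

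The goal of this subsection is the following estimate. Its proof is given at the end.

\begin{prop}\label{propw}
For all $R\ge\hbar$,
\[
J_R:=\int dz\,\av{\min\{w^2,1\}}\le C(R\epsilon+\hbar\Lambda),\qquad
I_R:=\int dz\,\av{\min\{w^2,|w|\}}\le C(R\epsilon+\hbar\Lambda\log N).
\]
\end{prop}

Fix $R$ and $z$, and define
\[
\cA=P\cdot\nabla\phi+\nabla\phi\cdot P,\qquad\Gamma(x,y)=\nabla v(x-y)\cdot(\nabla\phi(x)-\nabla\phi(y)),\qquad\Gamma^\eta=(\eta\otimes\eta)*\Gamma .
\]
With $g(x)=\int\Gamma^\eta(x,y)\bar\rho(y)\,dy$ and $g_0=\int g\bar\rho$, set
\[
G_\sigma=\phi+\sigma\hbar\cA-\sigma^2\hbar\,(g-g_0/2).
\]
Direct computation gives
\[
i[P^2,\phi]=\hbar\cA,\qquad i[P^2,\cA]=4\hbar P\cdot\nabla^2\phi\,P-\hbar^3\Delta^2\phi,\qquad
i\Big[\hbar^2\sum_{i<j}v(x_i-x_j),\mu(\cA)\Big]=-\frac1{N^2}\sum_{i\ne j}\Gamma(x_i,x_j).
\]
Therefore, as quadratic forms on $H^1$,
\begin{equation}\label{cons}
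-\partial_\sigma\mu(G_\sigma)+i[\cH,\mu(G_\sigma)]=\sigma\hbar\,\mathcal R,
\end{equation}
where
\begin{align*}
\mathcal R&=\mu\big(4\hbar P\cdot\nabla^2\phi\,P-\hbar^3\Delta^2\phi-\sigma\hbar(P\cdot\nabla g+\nabla g\cdot P)\big)-Q,\\
Q&=\frac1{N^2}\sum_{i\ne j}\Gamma(x_i,x_j)-2\mu(g)+g_0 .
\end{align*}
Likewise $\frac d{ds}\Tr G_{t-s}\omega_s=(t-s)\hbar\,r$. The number $r$ is obtained from $\mathcal R$ by replacing $\mu(\cdot)$ with $\Tr(\,\cdot\,\omega_s)$ and the double sum with $\iint\Gamma\rho_s\rho_s$.

\begin{lem}\label{lemR}
There is a nonnegative form $\mathcal S=\mathcal S_{R,z}$ such that, for $0\le\sigma\le T$ and $|\lambda_1|,|\lambda_2|\le(\hbar R)^{-1}$,
\[
\big|\av{e^{i\lambda_1\mu(G_\sigma)}\Phi,\mathcal R\,e^{i\lambda_2\mu(G_\sigma)}\Phi}\big|\le C\av{\mathcal S},\qquad\int dz\,\big(\av{\mathcal S}+|r|\big)\le C\hbar R\Lambda .
\]
\end{lem}

\begin{proof}
\emph{Weights.} Let $\zeta(x)=(1+|x-z|/R)^{-4}$, and for $d\in\{0,\hbar\}$ put
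\[
\kappa_d(x,y)=\frac{\zeta(x)+\zeta(y)}{R^2(|x-y|+d)^2},\qquad \Omega(x)=\frac1{F(x)}\int\kappa_\hbar(x,y)\bar\rho(y)\,dy .
\]
Then $R^{-2}\zeta\le\Omega\le2R^{-2}$ and $\int dz\,\Omega=CR$. The functions $\zeta,F,\Omega$ change by at most a constant factor over distances $\hbar$. From the definition of $\Gamma$,
\[
|\Gamma|\le C\min\{|x-y|,R\}\,\kappa_0,\qquad|\nabla\Gamma|\le C\kappa_0 .
\]
Averaging these bounds gives
\begin{equation}\label{gb}
|g|\le CR\,\Omega F,\qquad|\nabla g|\le C\,\Omega F .
\end{equation}
We take
\[
\mathcal S=\hbar\,\mu\big(P\cdot\Omega P+\Omega(1+F^2)\big)+\frac\hbar{N^2}\sum_{i\ne j}\kappa_0(x_i,x_j)+R^{-2}\int\zeta|E_\mu|^2 .
\]
By \eqref{LT} and \eqref{Ebounds}, $\av{\mu(F^2)}\le C\|F\|_5^2\av\cK^{3/5}\le C\Lambda$. Together with Lemma~\ref{lemen} and \eqref{hardy}, this gives $\int dz\,\av{\mathcal S}\le C\hbar R\Lambda$.

\emph{The flow.} The operator $e^{i\lambda\mu(G_\sigma)}$ is the $N$-fold tensor power of
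\[
e^{i\lambda G_\sigma/N}f=e^{iS}(\det D\Theta)^{1/2}f\circ\Theta .
\]
Here $\Theta$ is the time-one flow of the vector field $2\lambda\sigma\hbar^5\nabla\phi$. The phase $S$ is the integral of $\lambda\hbar^3(\phi-\sigma^2\hbar(g-g_0/2))$ along this flow. For $|\lambda|\le(\hbar R)^{-1}$ and $R\ge\hbar$,
\[
|\Theta x-x|\le C\hbar^2,\qquad|D\Theta-1|\le C\hbar,\qquad|D^2\Theta|\le C,\qquad\hbar|\nabla S|\le C(1+F).
\]
Thus $|Pe^{i\lambda G_\sigma/N}f|\le C\big(|Pf|+(1+F)|f|\big)\circ\Theta$. So the expectation of the first term of $\mathcal S$ grows by at most a constant factor under this unitary. By Cauchy--Schwarz and \eqref{gb}, that term controls the one-particle part of $\mathcal R$.

\emph{The term $Q$.} By Cauchy--Schwarz and a change of variables, it suffices to bound $|Q|$ at the points $x_i'=\Theta^{-1}x_i$ by the multiplication part of $C\mathcal S$ at the points $x_i$. We have
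\[
|\Gamma(x_i',x_j')-\Gamma^\eta(x_i,x_j)|\le C\hbar\,\kappa_0(x_i,x_j).
\]
For $|x_i-x_j|\ge4\hbar$ this is the mean value theorem. Otherwise each of the two terms obeys the bound separately. Moreover,
\[
|g(x_i')-g(x_i)|\le C\hbar\,\Omega F(x_i),\qquad N^{-1}|\Gamma^\eta(x_i,x_i)|\le C\hbar^2\Omega(x_i).
\]
Up to errors bounded by $C\mathcal S$, we can therefore replace $Q$ by $\iint\Gamma^\eta\,d(\mu-\bar\rho)^{\otimes2}$. Since $\operatorname{div}E_\mu=-4\pi\,\eta*(\mu-\bar\rho)$, integration by parts gives
\[
\iint\Gamma^\eta\,d(\mu-\bar\rho)^{\otimes2}=\frac1{2\pi}\int\nabla^2\phi:\Big(E_\mu\otimes E_\mu-\frac12|E_\mu|^2\,\mathrm{Id}\Big).
\]
This is bounded by a constant times the last term of $\mathcal S$.

The same estimates with $\Theta=\mathrm{id}$ and $\mu$ replaced by $\rho_s$ bound $r$. Here we use the second part of Lemma~\ref{lemen}, and HLS in place of \eqref{hardy}.
\end{proof}

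In particular, integrating in time gives
\begin{equation}\label{mean}
\int dz\,|\Tr\phi\,\omega_t-\Tr G_t\omega_0|+\int dz\,|\Tr\phi\,\gamma_t-\Tr G_t\gamma_0|\le C\hbar^2R\Lambda .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{propw}]
Let $y_s=\mu(G_{t-s})-\Tr G_{t-s}\omega_s$, so that $y_t=\hbar R\,w$. By \eqref{cons},
\[
\frac d{ds}\av{e^{i\lambda y_s}}=i\lambda(t-s)\hbar\int_0^1\av{e^{i\theta\lambda y_s}(\mathcal R-r)e^{i(1-\theta)\lambda y_s}}\,d\theta .
\]
The unitaries preserve $H^1$ and $H^2$. So this identity holds for $\Phi_0\in H^2$, and its integrated form extends to $H^1$ by density. Take $\lambda=l/(\hbar R)$ with $0<l\le1$. Lemma~\ref{lemR} gives
\begin{equation}\label{char}
\int dz\,\av{1-\cos(lw)}\le\frac{l^2}{2\hbar^2R^2}\int dz\,\|\nu(G_t)\Phi_0\|^2+Cl\hbar\Lambda .
\end{equation}

To bound the initial fluctuation, put $G'=t\hbar\cA-t^2\hbar g$, so that $\nu(G_t)=\nu(\phi)+\nu(G')$. By \eqref{gb}, $\int dz\,g^2\le CRF^2$. Both $\gamma'=\omega_0$ and $\gamma'=q_0\gamma_0q_0$ are at most $1/N$ and have bounded kinetic energy. Hence
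\[
\int dz\,\Tr G'\gamma'G'\le C\hbar^2R\Lambda .
\]
The operator $\mu(qG'q)$ commutes with $\hat\alpha$. Testing against vectors that satisfy \eqref{trunc} therefore gives $\|\mu(qG'q)\Phi_0\|\le\hbar\|G_1'q_1\Phi_0\|$. Lemma~\ref{lemfluc} now yields
\[
\int dz\,\|\nu(G')\Phi_0\|^2\le C\hbar^4R\Lambda .
\]
With \eqref{initphi} and $R\ge\hbar$, the right side of \eqref{char} is at most $C(l^2R\epsilon+l\hbar\Lambda)$.

Finally, $|w|\le\hbar^{-2}$, and in this range
\[
\min\{w^2,1\}\le C\int_0^1(1-\cos lw)\,dl,\qquad\min\{w^2,|w|\}\le C\int_{\hbar^2}^1(1-\cos lw)\,\frac{dl}{l^2}.
\]
Integrating in $l$ proves both bounds.
\end{proof}

\subsection{Proof of Theorem~\ref{thmcoul}(a) and (b)}\label{secab}

For $L\ge1$ put $\ell_R=L^3\min\{1,R^3\}$ and $\epsilon_\Lambda=\epsilon+\hbar\Lambda(\log N)^2$. Call an operator $B$ \emph{$L$-regular} if
\[
B=e^{if}\chi(P/L)B',\qquad\|B'\|\le C,\qquad\operatorname{rank}B'\le2N,
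\]
with a real function $f$ and a fixed Schwartz function $\chi$. By \eqref{BS}, such operators satisfy
\begin{equation}\label{trreg}
\tn{\phi_{R,z}B}\le CN\ell_R,\qquad\sup_y\tn{v_<(\cdot-y)B}\le C\hbar^{-1}L^3 .
\end{equation}

\begin{lem}\label{lemreg}
Let $B$ be $L$-regular. Let $|\psi_1(y)|\le\min\{|y|,1\}$ and $|\psi_2(y)|\le C\min\{y^2,|y|\}$. Then $|\av{u_1^<B_1}|\le C\hbar L^3$, and
\begin{align}
\int_\hbar^\infty\frac{dR}{R^{5/2}}\Big(\int dz\,\|\sqrt\phi(x_1)\psi_1(w')B_1\Phi\|^2\Big)^{1/2}&\le C\sqrt{L^3\epsilon_\Lambda},\label{small}\\
\int_\hbar^\infty\frac{dR}{R^4}\int dz\,|\av{\phi(x_1)\psi_2(w')B_1}|&\le CL^3\epsilon_\Lambda .\label{large}
\end{align}
\end{lem}

\begin{proof}
For fixed $x_2$, the Pauli principle in the other variables and \eqref{trreg} give
\[
|\av{v_<(x_1-x_2)B_1}|\le C(N-1)^{-1}\hbar^{-1}L^3 .
\]
The mean-field part of $u_1^<$ is estimated in the same way. This proves the first bound.

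Let $n_z=N^{-1}\Tr B^*\phi B$. Then $n_z\le C\ell_R$ and $\int n_z\,dz\le CR^3$. In terms of $w$, the shift in Lemma~\ref{lemdec} is $2\hbar^2/R$. That lemma gives
\[
\|\sqrt\phi\,\psi_1(w')B_1\Phi\|^2\le Cn_z\big(\av{\min\{w^2,1\}}+\hbar^4R^{-2}\big).
\]
The $z$-integral is at most $C(\ell_RJ_R+\hbar^4R)$, and \eqref{small} follows from Proposition~\ref{propw}.

In \eqref{large}, consider first the part $|w'|>4\hbar^2/R$. By Lemma~\ref{lemdec} and \eqref{trreg}, its $z$-integral is at most $C\ell_RI_R$. On the complement, $|\psi_2|\le C\hbar^4R^{-2}$. By Cauchy--Schwarz, that part has $z$-integral at most $C\hbar^4R$. Now apply Proposition~\ref{propw} again.
\end{proof}

\emph{The cutoff.} Let $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Set
\[
\chi_s=e^{-is\bar V/\hbar}\chi(P/L)e^{is\bar V/\hbar}.
\]
The defect $\cX$ of $\chi_s$ is unitarily equivalent to
\[
i\big[s(P\cdot\bar E+\bar E\cdot P)+s^2\bar E^2+\hbar^{-1}(V_s-\bar V),\ \chi(P/L)\big].
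\]
For a multiplication operator $f$ and a symbol $\beta$, the kernel in momentum space gives
\begin{equation}\label{HS}
\hs{[f,\beta(P)]}^2=C\int|\hat f(l)|^2\|\beta(\cdot+\hbar l)-\beta\|_2^2\,dl\le C\|\beta\|_{H^1}^2\int|\hat f(l)|^2\min\{1,\hbar|l|\}^2dl .
\end{equation}
We bound the three contributions to $\hs\cX^2$ in turn.
\begin{itemize}
\item In the first, the kernel has an extra factor $\xi+\xi'$, and $|\xi+\xi'|\,|\chi(\xi/L)-\chi(\xi'/L)|\le C|\xi-\xi'|$. This gives $CL^3\hbar^2\|\nabla\bar E\|_2^2$.
\item The second gives $CL^3\hbar\|\bar E^2\|_{\dot H^{1/2}}^2\le CL^3\hbar\|\nabla\bar E^2\|_{3/2}^2\le CL^3\hbar\|\bar E\|_6^2\|\nabla\bar E\|_2^2$.
\item The third gives $CL^3\|\nabla(V_s-\bar V)\|_2^2$.
\end{itemize}
By \eqref{Ebounds} and Lemma~\ref{lemen}, and then by Duhamel's formula and Assumption~\ref{assk},
\begin{equation}\label{tail}
\hs\cX^2\le CL^3\hbar\Lambda,\qquad\hs{(1-\chi_s)p_s}^2\le C(L^{-k}+L^3\hbar\Lambda).
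\end{equation}

\emph{The Gr\"onwall argument.} Let $A=\chi_sp_s\chi_s$, $\bar A=1-A$ and $\tilde\alpha=\|\bar A_1\Phi\|^2$. Then
\[
|\sqrt{\tilde\alpha}-\sqrt\alpha|\le\hs{p-A}\le2\hs{(1-\chi_s)p_s}.
\]
By \eqref{ehr},
\[
\tilde\alpha'\le4\sqrt{\tilde\alpha}\,\hs\cX+|\av{[u_1,\bar A_1^2]}| .
\]
Insert \eqref{usplit} and split $w'=\psi_1(w')+\psi_2(w')$, with $\psi_1(y)=y\one_{|y|\le1}$. The operator $\bar A^2-1=A^2-2A$ is self-adjoint and $L$-regular. By Lemma~\ref{lemreg}, the terms with $u_1^<$ and $\psi_2$ contribute at most $CL^3\epsilon_\Lambda$.

For $\psi_1$ we use
\[
[\phi,\bar A^2]=Y-Y^*,\qquad Y=\bar A[\phi,\bar A]=\bar AA\phi\bar A-\bar A^2\phi A .
\]
Omitting the particle index, this gives
\[
|\av{\psi_1(w')Y}|\le\|\sqrt\phi\,\psi_1(w')A\bar A\Phi\|\,\|\sqrt\phi\,\bar A\Phi\|+\|\sqrt\phi\,\psi_1(w')A\Phi\|\,\|\sqrt\phi\,\bar A^2\Phi\| .
\]
The $z$-integrals of $\|\sqrt\phi\,\bar A\Phi\|^2$ and $\|\sqrt\phi\,\bar A^2\Phi\|^2$ are at most $CR^3\tilde\alpha$. By Cauchy--Schwarz in $z$ and \eqref{small}, the $\psi_1$ terms contribute at most $C\sqrt{\tilde\alpha L^3\epsilon_\Lambda}$.

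Altogether $\tilde\alpha'\le C(\tilde\alpha+L^3\epsilon_\Lambda)$. With \eqref{tail}, we obtain
\begin{equation}\label{main}
\alpha(t)\le C(L^3\epsilon_\Lambda+L^{-k})\qquad\text{for all }L\ge1 .
\end{equation}
We may assume $\epsilon_\Lambda\le1$, and we choose $L=\epsilon_\Lambda^{-1/(k+3)}$. For $k\ge3$ we have $\Lambda=C$, which proves (b). For $k=2$ we have $\hbar\Lambda(\log N)^2\le CN^{-1/6}$, which proves (a). \qed

\subsection{Proof of Theorem~\ref{thmcoul}(c)}

Now $\bar\rho=\rho_0$, $\Lambda=C$ and $\epsilon=\hbar$. By \eqref{LT}, $\bar\rho$ is bounded in every $L^q$ with $q<\infty$, so $\bar E$ is bounded. Fix a small $\delta>0$, let $L=N^\delta$, and choose $n$ with $L^{-n}\le\hbar$. We write $X\lesssim Y$ if $X\le C_\delta L^cY$ with an absolute constant $c$. It suffices to prove $\tau\lesssim\hbar$. By \eqref{main}, we already know $\alpha\lesssim\hbar$.

Let $\beta_0$ be the characteristic function of a fixed smooth radial probability density supported in $B_1$. Put $\vartheta(\xi)=(1-\beta_0(\xi/L))^n$, which is comparable to $\min\{1,|\xi/L|\}^{2n}$. We first show that the high momentum component $\vartheta(P_1)\Phi$ has norm $\lesssim\hbar$.

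\medskip\noindent\emph{Step 1: the force.}
Since $\bar\rho$ is bounded in $L^{5/2}$, the last term in \eqref{Dlow} has expectation $O(\hbar^2)$. Put $d=\mu(\phi)-\int\phi\bar\rho$ and $Y_R^2=R^{-4}\int dz\,\av{d^2}$. For a large constant $C_1$, the quantity $Y^2=\av\cD+C_1\hbar^2$ satisfies
\[
Y\ge\hbar,\qquad\int_\hbar^\infty Y_R^2\,\frac{dR}R\le CY^2 .
\]
Let $\bar u_1$ be $u_1$ with $V$ replaced by $\bar V$. We claim that
\begin{equation}\label{force}
\|[\bar u_1,\beta(P_1)]\Phi\|\lesssim Y\qquad\text{for }\beta=\vartheta-1\text{ and }\beta=|\xi|^2(\vartheta^2-1).
\end{equation}
For both symbols, the kernel of $\beta(P)$ is $\lesssim\hbar^{-3}\one_{|x-y|\le\hbar}$ in absolute value.

Consider first $v_>$. The kernel of $B^z=[\phi_{R,z},\beta(P)]$ is supported in $B(z,2R)^2$. Also $\|B^z\|\lesssim\hbar/R$ and $\hs{B^z}^2\lesssim\hbar^2R$. Let $d'=d-\phi(x_1)/N$. Cauchy--Schwarz in $z$ gives
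\[
\Big\|\int dz\,d'B_1^z\Phi\Big\|^2\le CR^3\int dz\,\|d'B^z_1\Phi\|^2\lesssim R^3\big(\hbar^2\min\{R,R^{-2}\}R^4Y_R^2+N^{-2}\hbar^2R\big).
\]
On $|d'|>4/N$ we used Lemma~\ref{lemdec} or the operator norm. On the complement we used the operator norm and the support of $B^z$. Integrate the square root against $\hbar^{-1}R^{-5}dR$. The result is $\lesssim Y\sqrt{\log N}+\hbar\lesssim Y$.

Next consider $v_<$. Its mean-field part has $L^2$ norm $O(\hbar)$, so it contributes $\lesssim\hbar$ by \eqref{HS}. Let $B(y)=[v_<(\cdot-y),\beta(P)]$. Then $\|B(y)\|_{\rm HS}^2\lesssim\hbar^{-2}$, and $B(y)^*B(y')=0$ for $|y-y'|>6\hbar$. Expand the square, and use the Pauli principle with $x_j$ and $x_{j'}$ fixed:
\[
\Big\|\hbar^2\sum_{j\ge2}B(x_j)_1\Phi\Big\|^2\lesssim\frac{\hbar^2}{N}\av{M},\qquad M=\#\{(j,j'):|x_j-x_{j'}|\le6\hbar\}.
\]
For $24\hbar\le R\le48\hbar$ we have $M\le CN^2\hbar^{-3}\int dz\,\mu(\phi)^2$. Averaging over these $R$ gives
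\[
\av M\le CN^2\hbar^{-3}\big(\hbar^4Y^2+\hbar^6\|\bar\rho\|_2^2\big)\le CN^2\hbar Y^2 .
\]
Since $N\hbar^3=1$, this proves \eqref{force}.

\medskip\noindent\emph{Step 2: high momenta.}
Let $\beta$ be $\vartheta$ or the vector $\xi\vartheta$. Then $|\nabla\beta|\le C(|\beta|+\hbar)$. Taylor expansion of the kernel in momentum space gives
\[
\hs{i[\hbar^{-1}\bar V,\beta(P)]-\bar E\cdot\nabla\beta(P)}\le C\hbar\|\nabla\bar E\|_2\|\nabla^2\beta\|_2\lesssim\hbar .
\]
Hence
\begin{equation}\label{frozen}
\|[\hbar^{-1}\bar V,\beta(P)]_1\Phi\|\le C\|\beta(P_1)\Phi\|+CL^c\hbar .
\end{equation}

Let $\mathcal G=\|P_1\vartheta(P_1)\Phi\|^2+Y^2/2\hbar$. For a Slater determinant, $\av\cD\le0$ at time zero. With the moment bounds, this gives $\mathcal G(0)\le C\hbar$. Add the derivative of $\av{(P^2(\vartheta^2-1))_1}$ to the identity in \eqref{enid}. By \eqref{force} and \eqref{frozen},
\[
\mathcal G'=\av{i[\hbar^{-1}\bar V,P^2\vartheta^2]_1}+\av{i[\bar u_1,(P^2(\vartheta^2-1))_1]}\le C\mathcal G+CL^c\sqrt{\hbar\,\mathcal G}.
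\]
Thus $\mathcal G\lesssim\hbar$, and so $Y\lesssim\hbar$. Now \eqref{force} and \eqref{frozen} give $\frac d{dt}\|\vartheta_1\Phi\|\le C\|\vartheta_1\Phi\|+CL^c\hbar$, where $\vartheta$ stands for $\vartheta(P)$. Hence $\|\vartheta_1\Phi\|\lesssim\hbar$.

The same argument applies to the Hartree solution. Replace $\|B_1\Phi\|$ by $\hs{Bp}$, $\bar u_1$ by $\hbar^{-1}(V_t-\bar V)$, and $Y^2$ by $\|\nabla(V_t-\bar V)\|_2^2/4\pi$, and use \eqref{HS} in place of \eqref{force}. It gives $\|\nabla(V_t-\bar V)\|_2\lesssim\hbar$ and $\hs{\vartheta p}\lesssim\hbar$. With \eqref{HS} and \eqref{frozen} we conclude that
\begin{equation}\label{high}
\|\vartheta_1\Phi\|+\hs{\vartheta p}+\|[h,\vartheta]_1\Phi\|+\hs{[h,\vartheta]p}\lesssim\hbar .
\end{equation}

\medskip\noindent\emph{Step 3: the trace norm.}
By \eqref{alphatau}, it suffices to bound $\Tr A(\gamma-\omega)$ for self-adjoint $A=qAp+pAq$ with $\|A\|\le1$. Transport $A$ by the Hartree flow, and put $\chi=1-\vartheta(P)$ and $B=\chi A\chi$. By \eqref{high}, replacing $A$ by $B$ costs $\lesssim\hbar$. The defect of $B$ also contributes $\lesssim\hbar$ to \eqref{ehr}. As $\gamma_0=\omega_0$, it remains to prove $|\av{u_1B_1}|\lesssim\hbar$.

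Apply Lemma~\ref{lemreg} with $\psi_1(y)=\sin y$ and $\psi_2(y)=y-\sin y$. It allows us to replace $u_1$ by
\[
Z=c_0\int_\hbar^\infty\frac{dR}{R^4}\int dz\,\phi(x_1)\sin w' .
\]
By Cauchy--Schwarz in $z$ and \eqref{small}, $\|ZB_1\Phi\|+\|Z(\chi p)_1\Phi\|\lesssim\sqrt\hbar$. Also $\|(1-\chi p)_1\Phi\|+\|q_1\Phi\|\lesssim\sqrt\hbar$. Up to an error $\lesssim\hbar$, we can therefore replace $\av{ZB_1}$ by $\av{(\chi p)_1\Phi,Z(Bp)_1\Phi}$.

We use the notation of Section~\ref{sectool}, with $f_x=p\chi\delta_x$ and $g_x=pB\delta_x$. The integrand for given $R$ and $z$ is
\[
\frac1N\int dx\,\phi(x)\av{a(f_x)\Phi,(\sin w)\,a(g_x)\Phi}.
\]
Since $\|[\sin w,a(g)]\|\le\|[w,a(g)]\|\le\hbar^2R^{-1}\|g\|$, the anticommutation relations bound the inner product by
\[
\|f_x\|\|g_x\|\big(|\av{\sin w}|+\hbar^2R^{-1}\big)+\|f_x\|\,\|a^*(g_x)\Phi\|\,\|(\sin w)\Phi\| .
\]
We have $N^{-1}\int\phi\,(\|f_x\|^2+\|g_x\|^2)\,dx\le C\ell_R$, and the $z$-integral of the left side is at most $CR^3$. By \eqref{holes}, $\int\|a^*(g_x)\Phi\|^2dx\le CN\alpha$. By \eqref{mean} and $\gamma_0=\omega_0$,
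\[
\int dz\,|\av{\sin w}|\le\int dz\,|\av w|+CI_R\le C(\hbar+I_R).
\]
The remaining term is therefore at most
\[
C\int_\hbar^\infty\frac{dR}{R^4}\Big(\ell_R(\hbar+I_R)+\hbar^2R^2+\sqrt{R^3\alpha\,\ell_RJ_R}\Big)\lesssim\hbar ,
\]
by Proposition~\ref{propw}. \qed

\section{Lower bounds}\label{seclow}

We prove Theorem~\ref{thmlow}. Fix $x_*$ with $|x_*|=3$ and a real normalized $\xi\in C_c^\infty$ with small support. Let $\xi_1^+,\dots,\xi_N^+$ be translates of $\hbar^{-3/2}\xi(\cdot/\hbar)$ with disjoint supports in $B(x_*,1/2)$. Let $\mathsf R$ be the reflection $x\mapsto-x$, and put $\xi_j^-=\mathsf R\xi_j^+$. Define
\[
\varphi_j^\theta=\cos\theta\,\xi_j^++\sin\theta\,\xi_j^-,\qquad\Phi^\theta=\varphi_1^\theta\wedge\dots\wedge\varphi_N^\theta .
\]
These data satisfy Assumption~\ref{assk} for every $k$, uniformly in $\theta$.

Let $\theta_0=\pi/4$, and choose $\theta_1$ near $\theta_0$ with $\cos2\theta_1=c_1\hbar$, for a small fixed $c_1>0$. Relative to the orbitals $\varphi_j^{\theta_0}$, the state $\Phi^{\theta_1}$ has $\alpha(0)=\sin^2(\theta_1-\theta_0)\le\hbar^2$. The Hartree orbitals issued from $\varphi_j^{\theta_0}$ remain even. Relative to them,
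\begin{equation}\label{odd}
q_t\ge\tfrac12(1-\mathsf R).
\end{equation}

\subsection{A smooth potential}

Let $v_0\in C_c^\infty(B_3)$ be radial and equal to $1$ on $B_2$. The dynamics will reduce to the one-axis twisting model of \cite{KU}.

Let $\Pi^\pm$ project onto the span of the functions $\xi_j^\pm(t)=e^{-itP^2}\xi_j^\pm$. For $t\le N^{1/4}$, these have mass $O(N^{-\infty})$ outside $B(\pm x_*,1)$. On products of such functions, $v_0(x_1-x_2)$ therefore acts as $\Pi_1^+\Pi_2^++\Pi_1^-\Pi_2^-$, up to $O(N^{-\infty})$ in operator norm. By Duhamel's formula,
\[
e^{-it\cH}\Phi^\theta=\sum_{s\in\{\pm\}^N}c_s\,e^{-it\hbar^2\#\{i<j\,:\,s_i=s_j\}}\,\xi_1^{s_1}(t)\wedge\dots\wedge\xi_N^{s_N}(t)+O(N^{-\infty}).
\]
Here $c_s$ is the product of a factor $\cos\theta$ for each plus sign and $\sin\theta$ for each minus sign. The operator $\mu(\mathsf R)$ flips one sign at a time, so
\[
\av{\mathsf R_1}=\sin2\theta\;\re\big(\cos(t\hbar^2)+i\cos2\theta\,\sin(t\hbar^2)\big)^{N-1}+O(N^{-\infty}).
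\]
For $\theta=\theta_0$ the main term is at most $e^{-t^2\hbar/4}$. By \eqref{odd}, this proves (a) for $v_0$. For $\theta=\theta_1$ and $t=1$ it converges to $\cos c_1<1$, which proves (b).

\subsection{The Coulomb potential}

Let $\omega_s^j$, $p_s^j$, $\rho_s^j$, $V_s^j$ and $h_s^j$ refer to the Hartree solution with angle $\theta_j$, for $j=0,1$. Put $W=\hbar^{-1}(V_0^1-V_0^0)$. This function is odd, and $\nabla W$ and $\Delta W$ are bounded. For small $c_1$ we have $|W|\le1$ everywhere, and $|W|\ge c$ on the support of $\rho_0^0$.

We first show that
\begin{equation}\label{phase}
\tn{\omega_1^1-\tilde p_1/N}\to0,\qquad\text{where }\tilde p_s=e^{-isW}p_s^0e^{isW}.
\end{equation}
The density $\bar\rho=\rho_0^0$ satisfies \eqref{ref} with $\Lambda=C$ for both solutions. The initial orbitals are real, so $\Tr\cA\omega_0^j=0$. Let $\sigma_s=\rho_s^1-\rho_s^0-\rho_0^1+\rho_0^0$. Then \eqref{mean} and \eqref{gb} give
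\[
\int dz\,\Big|\int\phi_{R,z}\sigma_s\Big|\le C\hbar^2(R+R^2).
\]
Let $\chi_s$ be the cutoff of Section~\ref{secab}, with $L=N^{1/20}$. By the decomposition of $v$ and \eqref{BS},
\[
N^{-1}\tn{\chi_s\,\hbar^{-1}(v*\sigma_s)\,\tilde p_s}\le C\hbar L^3\log N\to0 .
\]
The defect of $\tilde p_s$ with respect to $h_s^1$ is
\[
i\big[\hbar^{-1}v*\sigma_s+P^2-(P+s\hbar\nabla W)^2,\ \tilde p_s\big].
\]
By Lemma~\ref{lemen}, $\hs{(P^2-(P+s\hbar\nabla W)^2)\tilde p_s}\le C\hbar$. Together with \eqref{tail} for the solution $\omega^1$, these bounds give, uniformly for $0\le s\le1$,
\[
\frac d{ds}\Tr\chi_s\tilde p_s\chi_s\omega_s^1\to0,\qquad\Tr(\tilde p_s-\chi_s\tilde p_s\chi_s)\omega_s^1\to0 .
\]
Hence $\Tr\tilde p_1\omega_1^1\to1$, and \eqref{phase} follows as in \eqref{alphatau}.

The odd part of $e^{-iW}\varphi$ is $-i(\sin W)\varphi$ when $\varphi$ is even. By \eqref{odd}, \eqref{phase} and the continuity equation,
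\begin{equation}\label{sep}
\Tr q_1^0\omega_1^1\ge\int\rho_1^0\sin^2W-o(1)=\int\rho_0^0\sin^2W-o(1)\ge c .
\end{equation}
By Theorem~\ref{thmcoul}, the density matrix of $e^{-i\cH}\Phi^{\theta_1}$ is $\omega_1^1+o(1)$ in trace norm. This proves (b).

For (a), let $\omega^\theta$ and $\bar\alpha^\theta$ be the values at time $1$ for the state $\Phi^\theta$ and its own Hartree orbitals. If $|\theta-\theta'|\le N^{-1/2}$, the overlap $\av{\Phi^\theta,\Phi^{\theta'}}=\cos^N(\theta-\theta')$ is bounded below, and it is conserved in time. For self-adjoint $A$, evaluate the matrix element of $\mu(A)$ between the two evolved states in two ways. Lemma~\ref{lemfluc} gives
\[
|\Tr A(\omega^\theta-\omega^{\theta'})|\le C\|A\|\big(\sqrt{\bar\alpha^\theta}+\sqrt{\bar\alpha^{\theta'}}\big).
\]
We can pass from $\theta_0$ to $\theta_1$ in at most $C\hbar^{-1/2}$ such steps. By \eqref{sep}, one of the angles used has $\bar\alpha^\theta\ge c\hbar$. Since $1/N=\hbar^3$, this proves (a). \qed

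\section{Technical toolbox}\label{sectool}

\subsection{Inequalities from the literature}

The Lieb--Thirring inequality (see \cite[Section 2]{FHLS}) states that, for $k>0$ and $0\le\gamma\le1/N$ with density $\rho_\gamma$,
\begin{equation}\label{LT}
\int\rho_\gamma^{1+k/3}\le C_k\Tr|P|^k\gamma .
\end{equation}
The fermionic Hardy inequality \cite[Theorem 1]{FHLS} states that, on $L^2_a(\mathbb R^{3N})$,
\begin{equation}\label{hardy}
\frac1{N^2}\sum_{i\ne j}|x_i-x_j|^{-2}\le C\mu(P^2).
\end{equation}
The Birman--Solomyak bound \cite[Theorem 4.5]{Simon} gives, after rescaling, for a Schwartz function $\chi$ and $L\ge1$,
\begin{equation}\label{BS}
\tn{f(x)\chi(P/L)}\le C_\chi L^3\sum_{\mathcal Q}\hbar^{-3/2}\|f\|_{L^2(\mathcal Q)} .
\end{equation}
Here $\mathcal Q$ runs over a tiling of $\mathbb R^3$ by cubes of side $\hbar$.

\subsection{Fluctuation estimates}

Let $a(f)$ and $a^*(f)$ be the fermionic annihilation and creation operators, which have norm $\|f\|$. For a Hilbert--Schmidt operator $B$, write $B^*\delta_x=\overline{B(x,\cdot)}$. Then
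\[
(B_1\Phi)(x,\cdot)=N^{-1/2}a(B^*\delta_x)\Phi .
\]
If $B=Bp$, then
\begin{equation}\label{holes}
\int\|a^*(B^*\delta_x)\Phi\|^2dx=\Tr B^*B(1-N\gamma)\le\|B\|^2N\alpha .
\end{equation}
The next lemma is a form of standard bounds on second quantized operators; compare \cite{BPS}.

\begin{lem}\label{lemfluc}
Let $\Psi$ be antisymmetric in $n\le N$ variables. Then
\[
\|\nu(A)\Psi\|\le(\hs{pA}+\hs{Ap})\,\|(\hat\alpha+N^{-1})^{1/2}\Psi\|+\|\mu(qAq)\Psi\|,
\]
and $\|\mu(qAq)\Psi\|\le\frac nN\|A_1q_1\Psi\|$. In particular, $\|\nu(A)\Psi\|\le3\|A\|\,\|(\hat\alpha+N^{-1})^{1/2}\Psi\|$.
\end{lem}

\begin{proof}
Write $\nu(A)=\nu(pA)+\mu(qAp)+\mu(qAq)$. The anticommutation relations give
\[
N\nu(pA)=-\sum_ja(A^*\varphi_j)a^*(\varphi_j),\qquad\sum_j\|a^*(\varphi_j)\Psi\|^2=N\av{\Psi,\hat\alpha\Psi}.
\]
By Cauchy--Schwarz, $\|\nu(pA)\Psi\|\le\hs{pA}\|\hat\alpha^{1/2}\Psi\|$.

For $B=qAp$, this bound applies to $\mu(B^*)=\nu(pB^*)$. Moreover,
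\[
\|\mu(B)\Psi\|^2=\|\mu(B^*)\Psi\|^2+N^{-1}\av{\Psi,\mu([B^*,B])\Psi},\qquad\mu(B^*B)\le\hs B^2 .
\]
The bound on $\mu(qAq)$ is the triangle inequality. The last claim uses $\mu(q)\le\hat\alpha$.
\end{proof}

\begin{lem}\label{lemfam}
Let $K(x)$ be a measurable family of self-adjoint one-particle operators with $\|K(x)\|\le K_0$. Let $u(x)=\nu(K(x))$, and let $u_1$ denote $u(x_1)$ acting on particles $2,\dots,N$. Put $b=\sup_x\|u(x)\Phi\|$ and $m=\sup_x|\av{u(x)}|$.
\begin{enumerate}
\item[(a)] If $\hs B\le1$, then $\|u_1B_1\Phi\|\le b+K_0/N$.
\item[(b)] If $B=Bp$ and $\|B\|\le1$, then $|\av{p_1u_1B_1}|\le m+b\sqrt\alpha+K_0/N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f_x=B^*\delta_x$ and $g_x=p\delta_x$. We have $u(x)a(f)=a(f)u(x)-N^{-1}a(K(x)f)$. Inserting this in
\[
\|u_1B_1\Phi\|^2=N^{-1}\int\|u(x)a(f_x)\Phi\|^2dx
\]
proves (a). For (b), up to an error $K_0/N$, the expectation equals
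\[
\frac1N\int\av{a^*(g_x)a(f_x)u(x)}\,dx=\frac1N\int\Big(\av{f_x,g_x}\av{u(x)}-\av{a^*(f_x)\Phi,a^*(g_x)u(x)\Phi}\Big)dx .
\]
Now use Cauchy--Schwarz and \eqref{holes}.
\end{proof}

\begin{lem}\label{lemdec}
Let $0\le\phi\le1$ be a function, let $d=\mu(\phi)-\mathrm{const}$, and let $d'=d-\phi(x_1)/N$. For a Borel function $\psi$, put $\psi^*(y)=\sup_{|y'-y|\le2/N}|\psi(y')|$. Then, for trace class $B$,
\[
|\av{\psi(d')B_1}|\le\frac2N\tn B\,\av{\psi^*(d)} .
\]
\end{lem}

\begin{proof}
By the singular value decomposition and Cauchy--Schwarz, we may assume that $\psi\ge0$ and that $B$ is a rank-one projection. Let $I_j=[j/N,(j+1)/N)$ and $\Phi_j=\one_{I_j\cup I_{j+1}}(d)\Phi$. Each $\Phi_j$ is antisymmetric. The projection $\one_{I_j}(d')$ commutes with $B_1$, and $\one_{I_j}(d')\Phi=\one_{I_j}(d')\Phi_j$. Hence
\[
\av{\psi(d')B_1}\le\sum_j\sup_{I_j}\psi\;\|B_1\Phi_j\|^2\le\frac1N\sum_j\sup_{I_j}\psi\;\|\Phi_j\|^2\le\frac2N\av{\psi^*(d)} .\qedhere
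\]
\end{proof}

\subsection{A commutator estimate}

\begin{lem}\label{lemcomm}
Let $D=-i\nabla$ and $0<\kappa<1$. For $f,g\in C_b^{1,\kappa}(\mathbb R^3)$ and $\theta>0$,
\[
\|[f(x),g(x+\theta D)]\|\le C\theta\,\|f\|_{C^{1,\kappa}}\|g\|_{C^{1,\kappa}} .
\]
\end{lem}

\begin{proof}
Conjugating with $e^{i|x|^2/2\theta}$, we may replace $x+\theta D$ by $\theta D$. Normalize $f$ and $g$, and take Littlewood--Paley decompositions $f=\sum_{j\ge0}f_j$ and $g=\sum_{l\ge0}g_l$. After a dilation, $[f_j(x),g_l(\theta D)]$ becomes
\[
2^{-(j+l)(1+\kappa)}\,[F(x),G(hD)],\qquad h=2^{j+l}\theta,
\]
where all derivatives of $F$ and $G$ are bounded uniformly in $j$ and $l$. We have $\|[F(x),G(hD)]\|\le Ch$. For $h\le1$ this is the standard semiclassical commutator bound \cite[Chapter 4]{Zworski}, and for $h>1$ it is trivial. Summing $C\theta\,2^{-\kappa(j+l)}$ over $j$ and $l$ proves the lemma.
\end{proof}

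\begin{thebibliography}{99}
\bibitem{BBPPT} V. Bach, S. Breteaux, S. Petrat, P. Pickl, T. Tzaneteas, Kinetic energy estimates for the accuracy of the time-dependent Hartree--Fock approximation with Coulomb interaction, \emph{J. Math. Pures Appl.} 105 (2016).
\bibitem{BPS} N. Benedikter, M. Porta, B. Schlein, Mean-field evolution of fermionic systems, \emph{Comm. Math. Phys.} 331 (2014).
\bibitem{CG} J. M. Chadam, R. T. Glassey, Global existence of solutions to the Cauchy problem for time-dependent Hartree equations, \emph{J. Math. Phys.} 16 (1975).
\bibitem{FdlL} C. Fefferman, R. de la Llave, Relativistic stability of matter I, \emph{Rev. Mat. Iberoam.} 2 (1986).
\bibitem{FRS} S. Fournais, B. Ruba, J. P. Solovej, Ground state energy of dense gases of strongly interacting fermions, arXiv:2402.08490.
\bibitem{FHLS} R. L. Frank, T. Hoffmann-Ostenhof, A. Laptev, J. P. Solovej, Hardy inequalities for large fermionic systems, \emph{J. Spectr. Theory} 14 (2024), arXiv:2403.12640.
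\bibitem{GP1} F. Golse, T. Paul, Empirical measures and quantum mechanics: applications to the mean-field limit, \emph{Comm. Math. Phys.} 369 (2019).
\bibitem{GP2} F. Golse, T. Paul, Mean-field and classical limit for the $N$-body quantum dynamics with Coulomb interaction, \emph{Comm. Pure Appl. Math.} 75 (2022).
\bibitem{Hoang} D. V. Hoang, \emph{On the effective dynamics of interacting fermionic many-body systems}, PhD thesis, Universit\"at T\"ubingen, 2025.
\bibitem{HMP} D. V. Hoang, D. Mitrouskas, P. Pickl, Derivation of the time-dependent Hartree equations for strongly interacting dense fermionic systems, arXiv:2507.12390.
\bibitem{KU} M. Kitagawa, M. Ueda, Squeezed spin states, \emph{Phys. Rev. A} 47 (1993).
\bibitem{Petrat} S. Petrat, Hartree corrections in a mean-field limit for fermions with Coulomb interaction, \emph{J. Phys. A} 50 (2017), arXiv:1609.04754.
\bibitem{PP} S. Petrat, P. Pickl, A new method and a new scaling for deriving fermionic mean-field dynamics, \emph{Math. Phys. Anal. Geom.} 19 (2016).
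\bibitem{PRSS} M. Porta, S. Rademacher, C. Saffirio, B. Schlein, Mean field evolution of fermions with Coulomb interaction, \emph{J. Stat. Phys.} 166 (2017).
\bibitem{Serfaty} S. Serfaty, Mean field limit for Coulomb-type flows (with an appendix by M. Duerinckx and S. Serfaty), \emph{Duke Math. J.} 169 (2020).
\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.
\bibitem{Zworski} M. Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.
\end{thebibliography}

\end{document}
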